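\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dmi}{d_{\mathrm{min}}}
\newcommand{\df}[1]{\,\mathrm{d}#1}
\newcommand{\st}{\,;\;}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Bounds on Eigenvalues and Return Probabilities\\ via Shortest Even Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
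We give a short proof, with smaller constants, of Wei's bounds on spectral measures, return probabilities, and eigenvalues for simple random walk on non-bipartite regular graphs. One inequality, obtained by telescoping along a shortest walk of even length, controls both ends of the spectrum. A separate short argument recovers Wei's bounds on average return probabilities for general finite graphs. The telescoping step is adapted from \cite{Lyons05}.

\medskip\noindent\textbf{\textit{MSC 2020:}} 05C81, 60J10, 05C50.
\end{abstract}

\tableofcontents

\section{Introduction}

Lyons and Oveis Gharan \cite[Theorem~4.9]{LOG} used spectral embedding to show that, on any connected regular graph, the return probability of lazy random walk at time $t$ is within $13/\sqrt t$ of its limit. Without laziness, the transition operator $P$ may also have spectrum near $-1$. Wei controlled that part of the spectrum through the vertex spectral measures $\mu_x^\cq$ of the signless Laplacian $\cq=I+P$. The main theorem of \cite{Wei} is the following; its notation is recalled in Section~\ref{sec_prep}.

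\begin{theorem}[\cite{Wei}, Theorem~1.2]\label{wei}
Let $G$ be a finite or infinite simple graph that is connected, regular, and non-bipartite. Then $\mu_x^\cq(\delta)\le 10\sqrt\delta$ for every vertex $x$ and $0\le\delta\le2$. For $t\ge1$,
\begin{align*}
0\le p_t(x,x)-\pi(x)&\le 18/\sqrt t \qquad\text{if $t$ is even},\\
\abs{p_t(x,x)-\pi(x)}&\le 9/\sqrt t \qquad\ \,\text{if $t$ is odd}.
\end{align*}
If $G$ has $n<\infty$ vertices, the $k$th smallest eigenvalue of $P$ is at least $-1+\frac{k^2}{100n^2}$.
\end{theorem}

The proof in \cite{Wei} has three stages. To treat the spectrum near $-1$, it subdivides edges of $G$ according to the signs of a test function and bounds the volume of a level set in the new graph, case by case. The spectrum near $1$ is then covered by quoting \cite{LOG}. Finally, the two estimates are joined by piecewise comparison functions and integration by parts.

We replace all three stages by one inequality. When $G$ is $d$-regular, it says that
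\begin{equation}\label{intro_ineq}
\sup_x\,(Pf)(x)^2\le 4\norm{f}_2\sqrt{\norm{f}_2^2-\norm{Pf}_2^2}
\end{equation}
for real $f\in\ell^2(V)$, of mean zero if $G$ is finite, where $\norm{\cdot}_2$ is the unweighted norm. Two choices make this work. First, the quantity under the root is the quadratic form of $I-P^2$, which treats $1$ and $-1$ alike. Second, we bound $Pf$ instead of $f$. Each value of $Pf$ is an average over a neighborhood, and the neighborhoods of alternate vertices on a shortest even walk barely overlap. This gains a factor $1/d$ that cancels the degree. The theorem then follows by inserting two test functions.

\subsection{Main Results}

Our first result contains Theorem~\ref{wei}.

\begin{theorem}\label{main}
Let $G$ be a finite or infinite simple graph that is connected, regular, and non-bipartite. For every vertex $x$, $0\le\delta\le2$, and $t\ge1$,
\[
\mu_x^\cq(\delta)\le 6\sqrt\delta
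\qquad\text{and}\qquad
\abs{p_t(x,x)-\pi(x)}\le\frac{6}{\sqrt t},
\]
and $p_t(x,x)\ge\pi(x)$ when $t$ is even. If $G$ is finite, then $\lambda_k\ge-1+\frac{k^2}{36n^2}$ for $1\le k\le n$.
\end{theorem}

The order $t^{-1/2}$ cannot be improved \cite[Example~3.7]{Wei}. We do not claim that the constant is optimal. Our proof also applies to irregular graphs, with the same factor $d(x)/\dmi$ as in \cite[Propositions~3.2 and~3.6]{Wei}.

The quadratic form of $I-P^2$ also gives a short proof of \cite[Theorem~1.6]{Wei}, which is the next statement with $4000$ in place of $1000$, and with $30$ (for even $t$) or $15$ (for odd $t$) in place of $10$.

\begin{theorem}\label{avg}
Let $G$ be a finite simple graph that is connected and non-bipartite. For $0<\delta<2$, $1\le k\le n$, and $t\ge1$,
\[
\frac1n\sum_{x}\mu_x^\cq(\delta)<(1000\delta)^{1/3},\qquad
\lambda_k\ge-1+\frac{k^3}{1000n^3},\qquad
\frac{\abs[\big]{\sum_x p_t(x,x)-1}}{n}\le\frac{10}{t^{1/3}},
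\]
and $\sum_xp_t(x,x)\ge1$ when $t$ is even.
\end{theorem}

Beyond elementary facts, the proofs use only the spectral theorem. We do not revisit the results of \cite{Wei} on volume growth, mixing times, transitive graphs, or adjacency matrices.

\subsection{Related Works}

Inequality \eqref{intro_ineq} is a discrete relative of Agmon's inequality $\norm{g}_\infty^2\le\norm{g}_2\norm{g'}_2$ on the line. Its closest predecessor is in Lyons \cite[Section~3]{Lyons05}, who builds on Carlen, Kusuoka, and Stroock \cite{CKS} and on an argument of Coulhon. Lyons applies Cauchy--Schwarz to the increments of $f\abs{f}$ and compares the result with the form of $I-P^2$; we take this step from there. The bound obtained in \cite{Lyons05} is of order $d/\sqrt t$ on $d$-regular graphs, and for finite graphs it needs laziness. Passing to $Pf$ along a shortest even walk is what removes both restrictions.

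Counting neighborhoods along a shortest path is a standard device; see \cite[Proposition~10.16]{LP}. Testing with a spectral projection of a point mass is the basic idea of \cite{LOG}. Another route to degree-free bounds goes through Green's functions and electrical networks \cite[Proposition~6.16]{AF}; it is carried out for lazy walks on finite graphs in \cite{OP}. One could also apply \cite[Theorem~4.9]{LOG} to the bipartite double cover of $G$, which appears for another purpose in the appendix of \cite{Wei}. That gives the right order near $-1$, but it doubles the constant and still depends on the proof in \cite{LOG}.

The counterpart of Theorem~\ref{avg} near $1$ is \cite[Theorem~5.1]{LOG}. Both that proof and Wei's select clusters in the spectral embedding and separate large degrees from small ones. We keep the separation but replace the selection by a dimension count along a tour of a spanning tree. That count is a crude form of Friedman's bound for the combinatorial Laplacian \cite{Friedman}. Tours that traverse each edge twice are also used for metric graphs \cite{KN}.

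\subsection{Structure of this Article}

Section~\ref{sec_prep} fixes notation and records one identity. Theorem~\ref{main} is proved in Section~\ref{sec_reg}. Section~\ref{sec_avg}, which is independent of Section~\ref{sec_reg}, proves Theorem~\ref{avg}.

\section{Notation and the Two-Step Energy}\label{sec_prep}

\subsection{Random Walk and Spectral Measures}

Throughout, $G=(V,E)$ is simple, connected, locally finite, and non-bipartite. We write $u\sim v$ for adjacency, $d(v)$ for the degree of $v$, and $\dmi$ for the minimum degree. Put $\pi(x)\coloneqq d(x)/(2\abs E)$, which is $0$ if $G$ is infinite.

We work in the Hilbert space $\ell^2(V,d)$ of real functions, with inner product $\langle f,g\rangle\coloneqq\sum_vd(v)f(v)g(v)$ and norm $\norm{\cdot}$. The vectors $\be_x\coloneqq\ind_x/\sqrt{d(x)}$ form an orthonormal basis. The transition operator
\[
Pf(v)\coloneqq\frac1{d(v)}\sum_{u\sim v}f(u)
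\]
is a self-adjoint contraction, and the return probabilities of simple random walk are $p_t(x,x)=\langle P^t\be_x,\be_x\rangle$. The vertex spectral measure of $\cq=I+P$ is
\[
\mu_x^\cq(\delta)\coloneqq\bigl\langle\ind_{[-1,-1+\delta]}(P)\be_x,\be_x\bigr\rangle,\qquad 0\le\delta\le2.
\]
If $n\coloneqq\abs V$ is finite, the eigenvalues of $P$ are $-1<\lambda_1\le\dots\le\lambda_{n-1}<\lambda_n=1$. Taking the trace of the projection above gives
\begin{equation}\label{trace}
\sum_x\mu_x^\cq(\delta)=\abs[\big]{\{j\st\lambda_j\le-1+\delta\}}.
\end{equation}

Let $\ell^2_0$ be the orthogonal complement of the constants if $G$ is finite, and all of $\ell^2(V,d)$ otherwise. This space is invariant under $P$. Every $g\in\ell^2_0$ satisfies $\inf g\le0$, because it either has mean zero or tends to zero at infinity.

Let $\xi_x$ be the projection of $\be_x$ onto $\ell_0^2$, and let $\nu_x$ be its spectral measure for $P$. Thus $\langle h(P)\xi_x,\xi_x\rangle=\int h\df{\nu_x}$ for bounded Borel $h$ on $[-1,1]$, and $\nu_x$ has mass at most $1$. The difference $\be_x-\xi_x$ is a constant function of squared norm $\pi(x)$, so
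\begin{equation}\label{rep}
p_t(x,x)-\pi(x)=\int\lambda^t\df{\nu_x},\qquad
\mu_x^\cq(\delta)=\nu_x\bigl([-1,-1+\delta]\bigr)\quad(\delta<2).
\end{equation}

\subsection{The Two-Step Energy}

For $f\in\ell^2(V,d)$, set $\cE(f)\coloneqq\norm f^2-\norm{Pf}^2=\langle(I-P^2)f,f\rangle$. This is a sum of local variances:
\begin{equation}\label{energy}
\cE(f)=\sum_{v}\sum_{u\sim v}\bigl(f(u)-Pf(v)\bigr)^2.
\end{equation}
Indeed, the inner sum equals $\sum_{u\sim v}f(u)^2-d(v)Pf(v)^2$, and these two terms sum over $v$ to $\norm f^2$ and $\norm{Pf}^2$.

\section{Return Probability on Regular Graphs}\label{sec_reg}

Regularity is not needed until the last proof of this section.

\subsection{An Inequality along Even Walks}

\begin{lemma}\label{agmon}
For $f\in\ell^2_0$ and $x\in V$,
\[
Pf(x)^2\le\frac4{\dmi}\,\norm f\sqrt{\cE(f)}.
\]
\end{lemma}

\begin{proof}
Write $g\coloneqq Pf\in\ell_0^2$. Changing the sign of $f$ if necessary, assume $g(x)\ge0$.

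a) Fix $y\in V$. Since $G$ is connected and has an odd cycle, some walk of even length joins $x$ to $y$. Take a shortest one,
\[
x=x_0,\ z_1,\ x_1,\ \dots,\ z_m,\ x_m=y.
\]
The $x_i$ are distinct and the $z_i$ are distinct, as otherwise we could delete a closed piece of even length. So the $2m$ ordered pairs $(z_i,x_{i-1})$ and $(z_i,x_i)$ are distinct, and \eqref{energy} gives
\[
\sum_{i=1}^m\bigl(g(x_{i-1})-g(x_i)\bigr)^2
\le2\sum_{i=1}^m\Bigl[\bigl(f(z_i)-g(x_{i-1})\bigr)^2+\bigl(f(z_i)-g(x_i)\bigr)^2\Bigr]\le2\cE(f).
\]

b) If $x_i$ and $x_j$ have a common neighbor, then $\abs{i-j}\le1$, again by minimality. Hence each vertex is adjacent to at most two of the $x_i$. Since the square of an average is at most the average of the squares,
\[
\sum_{i=0}^mg(x_i)^2\le\frac1{\dmi}\sum_{i=0}^m\sum_{u\sim x_i}f(u)^2
\le\frac2{\dmi}\sum_uf(u)^2\le\frac{2\norm f^2}{\dmi^2}.
\]

c) All real $a,b$ satisfy $a\abs a-b\abs b\le\abs{a-b}\,(\abs a+\abs b)$. Telescoping and then using Cauchy--Schwarz with a) and b), we get
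\begin{align*}
g(x)^2-g(y)\abs{g(y)}
&\le\sum_{i=1}^m\abs[\big]{g(x_{i-1})-g(x_i)}\,\bigl(\abs{g(x_{i-1})}+\abs{g(x_i)}\bigr)\\
&\le\sqrt{2\cE(f)}\,\Bigl(4\sum_{i=0}^mg(x_i)^2\Bigr)^{1/2}
\le\frac4{\dmi}\,\norm f\sqrt{\cE(f)}.
\end{align*}
The lemma follows because $y$ is arbitrary and $\inf g\le0$.
\end{proof}

\subsection{Spectral Measure and Convergence Rate}

\begin{proposition}\label{irreg}
For $x\in V$, $\delta\ge0$, and $t\ge1$,
\[
\nu_x\bigl(\{\lambda\st\abs\lambda\ge1-\delta\}\bigr)\le\frac{6d(x)\sqrt\delta}{\dmi}
\qquad\text{and}\qquad
\int\abs\lambda^t\df{\nu_x}\le\frac{6d(x)}{\dmi\sqrt t}.
\]
\end{proposition}

\begin{proof}
a) Let $\varepsilon\ge0$, and let $h\colon[-1,1]\to[0,1]$ be a Borel function with $(1-\lambda^2)h(\lambda)\le\varepsilon$ for all $\lambda$. Put $M\coloneqq\int\lambda^2h\df{\nu_x}$ and $f\coloneqq Ph(P)\xi_x\in\ell_0^2$. Then
\begin{gather*}
\sqrt{d(x)}\,Pf(x)=\langle Pf,\be_x\rangle=\langle Pf,\xi_x\rangle=M,\\
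\norm f^2=\int\lambda^2h^2\df{\nu_x}\le M,\qquad
\cE(f)=\int(1-\lambda^2)\lambda^2h^2\df{\nu_x}\le\varepsilon M.
\end{gather*}
Lemma~\ref{agmon} therefore gives $M^2/d(x)\le4M\sqrt\varepsilon/\dmi$, that is,
\begin{equation}\label{test}
\int\lambda^2h\df{\nu_x}\le\frac{4d(x)\sqrt\varepsilon}{\dmi}.
\end{equation}

b) The first assertion is trivial for $\delta\ge1/36$. For smaller $\delta$, apply \eqref{test} with $\varepsilon=2\delta$ and $h$ the indicator of $\{\abs\lambda\ge1-\delta\}$. On this set $\lambda^2\ge(35/36)^2$, and $4\sqrt2\,(36/35)^2<6$.

c) The second assertion is trivial for $t<2$. For $t\ge2$ and $0\le s\le1$,
\[
(1-s^2)s^{t-2}=\int_s^12r\,s^{t-2}\df r\le\int_0^12r^{t-1}\df r=\frac2t.
\]
So we may apply \eqref{test} with $\varepsilon=2/t$ and $h(\lambda)=\abs\lambda^{t-2}$, and use $4\sqrt2<6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now $d(x)=\dmi$. The bounds on $\mu_x^\cq(\delta)$ and $\abs{p_t(x,x)-\pi(x)}$ follow from \eqref{rep} and Proposition~\ref{irreg}, the case $\delta=2$ being trivial. For even $t$, the integrand in \eqref{rep} is non-negative. If $G$ is finite, then \eqref{trace} with $\delta=1+\lambda_k$ gives $k\le6n\sqrt{1+\lambda_k}$, which is the eigenvalue bound.
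\end{proof}

\begin{rmk}
The argument also covers connected bipartite graphs. In the finite case, let $\ell_0^2$ consist of the functions orthogonal to the indicators of both color classes. Finite or not, every $g\in\ell^2_0$ then has infimum at most $0$ on each class, so in Lemma~\ref{agmon} it is enough to take $y$ in the class of $x$. For even $t$, the first formula in \eqref{rep} holds with $2\pi(x)$ in place of $\pi(x)$. On regular bipartite graphs we thus get $0\le p_t(x,x)-2\pi(x)\le6/\sqrt t$ for even $t\ge2$, which contains \cite[Theorem~1.7]{Wei}.
\end{rmk}

\section{Average Return Probability}\label{sec_avg}

In this section $G$ is finite, and $N(\delta)\coloneqq\abs[\big]{\{j<n\st\abs{\lambda_j}\ge1-\delta\}}$.

\begin{proposition}\label{count}
For every $\delta>0$, we have $N(\delta)<10n\delta^{1/3}$.
\end{proposition}

\begin{proof}
We may assume $\delta<10^{-3}$. Put $L\coloneqq\lfloor\frac12\delta^{-1/3}\rfloor\ge5$, so that $8L^3\delta\le1$ and $1/L<\frac{12}5\delta^{1/3}$. Let $W$ be the span of the eigenfunctions with $\abs{\lambda_j}\ge1-\delta$, including the constants. Then $\dim W=N(\delta)+1$, and $\cE(f)\le2\delta\norm f^2$ for $f\in W$.

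a) The bipartite double cover of $G$ has vertex set $V\times\{0,1\}$, with one edge from $(u,0)$ to $(v,1)$ for each ordered pair $u\sim v$. It is connected because $G$ is connected and non-bipartite. Walk around a spanning tree of it, crossing each tree edge twice, and project to $G$. This gives a closed walk $x_0,z_1,x_1,\dots,z_m,x_m$ with $m=2n-1$ and $\{x_0,\dots,x_{m-1}\}=V$, in which each ordered pair occurs at most twice among the pairs $(x_{i-1},z_i)$ and $(x_i,z_i)$. Comparing $f(x_{i-1})$ and $f(x_i)$ with $Pf(z_i)$ and using \eqref{energy}, we find
\[
\sum_{i=1}^m\bigl(f(x_{i-1})-f(x_i)\bigr)^2\le4\cE(f).
\]

b) Let $U$ be the space of $f\in W$ with $f(x_a)=0$ for every multiple $a$ of $L$ in $[0,m)$. There are fewer than $2n/L+1$ such conditions, so
\[
r\coloneqq\dim U>N(\delta)-2n/L.
\]
For $f\in U$, such an $a$, and $0\le j<L$ with $a+j<m$, Cauchy--Schwarz gives
\[
f(x_{a+j})^2\le j\sum_{i=a+1}^{a+j}\bigl(f(x_{i-1})-f(x_i)\bigr)^2.
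\]
Summing over $a$ and $j$ and using a), we get $\sum_vf(v)^2\le\frac12L^2\cdot4\cE(f)\le4L^2\delta\norm f^2$. Therefore
\begin{equation}\label{low}
\sum_{v\st d(v)\le L}d(v)f(v)^2\le4L^3\delta\norm f^2\le\tfrac12\norm f^2,\qquad f\in U.
\end{equation}

c) Let $f_1,\dots,f_r$ be an orthonormal basis of $U$, and let $\Pi_U$ and $\Pi_W$ be the orthogonal projections onto $U$ and $W$. For each vertex $v$,
\[
\sum_{j=1}^rd(v)f_j(v)^2=\norm{\Pi_U\be_v}^2\le\norm{\Pi_W\be_v}^2
\le\frac{\norm{P\be_v}^2}{(1-\delta)^2}
=\frac1{(1-\delta)^2}\sum_{u\sim v}\frac1{d(u)d(v)}.
\]
Sum this over the vertices with $d(v)>L$. By \eqref{low}, the left side sums to at least $r/2$. Since $\sum_v\sum_{u\sim v}1/d(u)=n$, the right side sums to at most $(1-\delta)^{-2}n/L$. Hence
\[
N(\delta)<\frac{2n}L\bigl(1+(1-\delta)^{-2}\bigr)<\frac{24}5\cdot2.01\,n\delta^{1/3}<10n\delta^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{avg}]
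For $0<\delta<2$, \eqref{trace} gives $\sum_x\mu_x^\cq(\delta)\le N(\delta)$, so the first bound follows from Proposition~\ref{count}. Taking $\delta=1+\lambda_k$ gives the second for $k<n$, and the case $k=n$ is trivial. Finally, $\sum_xp_t(x,x)-1=\sum_{j<n}\lambda_j^t$, which is non-negative for even $t$, and
\[
\sum_{j<n}\abs{\lambda_j}^t=\int_0^1t(1-\delta)^{t-1}N(\delta)\df\delta
\le10n\int_0^1t(1-\delta)^{t-1}\delta^{1/3}\df\delta\le\frac{10n}{(t+1)^{1/3}}.
\]
The last step is Jensen's inequality for the probability density $t(1-\delta)^{t-1}$ on $[0,1]$, whose mean is $1/(t+1)$.
\end{proof}

\end{document}
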